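# SU-BORDISM MODULO FLOPS AND TOPOLOGICAL JACOBI FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel of the topological elliptic genus $\mathrm{MSU}_*\to\pi_*\mathrm{tjF}$, which Bauer and Yamashita showed to be surjective. The kernel is larger than the ideal of SU-flops, starting in dimension 24, and is generated by flops and double flops. We also recover the TJF-homology of every spectrum from its SU-bordism modulo flops. No prime is inverted.

**Contents**

1. Introduction
2. Topological Jacobi forms and SU-flops
3. The homotopy of MSU
4. The ideal of SU-flops
5. The kernel of the topological elliptic genus
6. Double flops
7. A Conner–Floyd isomorphism

## 1. Introduction

In [BY26], Bauer and Yamashita lifted the topological elliptic genus $\mathrm{Jac}\colon \mathrm{MSU}\to\mathrm{TJF}$ of [LY24] to the connective topological Jacobi forms of [BM25]. They proved that the resulting homomorphism

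$$\mathrm{jac}\colon \mathrm{MSU}_*\to\pi_*\mathrm{tjF}$$

is surjective. They also showed that it vanishes on Totaro's ideal $I\subset\mathrm{MSU}_*$ of *SU-flops*, which is spanned by certain bundles whose fiber $\widetilde{\mathbb{CP}}_{2,2}$ is $\mathbb{CP}^3$ with a twisted stably complex structure.

After inverting 2, the ideal $I$ is the whole kernel by a theorem of Totaro [Tot00]. It is left open in [BY26] whether $\mathrm{MSU}_*/I\to\pi_*\mathrm{tjF}$ is an isomorphism, or whether $I$ has to be modified. Our first result computes the quotient and shows that a modification is needed.

**Theorem 1.1.** *We have $I=\{x\in\ker(\mathrm{jac})\mid \eta x=0\}$. There are classes $C_{4k}\in\ker(\mathrm{jac})$ of degree $8k$, for $k\geq3$, and an isomorphism of graded rings*

$$\mathrm{MSU}_*/I\;\cong\;(\pi_*\mathrm{tjF})[C_{12},C_{16},C_{20},\dots]\big/\big(yC_{4k}\mid y\in\pi_*\mathrm{tjF},\ \eta y=0\big).$$

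*In particular, $\ker(\mathrm{jac})/I$ is an $\mathbb F_2$-vector space of dimension $p(j)-\lfloor j/2\rfloor-1$ in degrees $8j$ and $8j+1$, where $p$ is the partition function, and it vanishes in all other degrees.*

Thus injectivity first fails in degree 24, and the ring $\mathrm{MSU}_*/I$ is not finitely generated.

The missing relations come from *double flops*. These are bundles with fiber $\widetilde{\mathbb{CP}}_{2,2}\times\widetilde{\mathbb{CP}}_{2,2}$ whose monodromy may exchange the two factors. Let $I_2$ be the ideal they span, and let $I_r$ be the analogous ideal for $r$ factors (Definition 6.1). Our main result is the integral form of Totaro's theorem:

**Theorem 1.2.** *The topological elliptic genus has a multiplicative section, and it induces an isomorphism of rings*

$$\mathrm{MSU}_*/(I+I_2)\;\cong\;\pi_*\mathrm{tjF}.$$

*The ideal $I+I_2$ contains $I_r$ for all $r\geq1$. It is the kernel in homotopy of the map from $\mathrm{MSU}$ to the $E_\infty$-ring spectrum $\mathrm{MSU}/\!/\mathrm{flop}$ obtained by killing the universal flop.*

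The proof also describes the kernel by characteristic numbers.

**Corollary 1.3.** *The topological elliptic genus of an SU-manifold vanishes if and only if its classical two-variable elliptic genus and its $\mathrm{KO}_*[[q]]$-valued Ochanine genus both vanish.*

Finally, we pass from coefficient rings to homology theories. For a spectrum $X$, let $I(X)\subset\mathrm{MSU}_*(X)$ be the subgroup of flops over $X$ (Definition 2.3).

**Theorem 1.4.** *For every spectrum $X$, the topological elliptic genus induces an isomorphism*

$$\big(\mathrm{MSU}_*(X)/I(X)\big)\otimes_{\mathrm{MSU}_*}\pi_*\mathrm{TJF}\;\cong\;\mathrm{TJF}_*(X).$$

*In particular, $\mathrm{MSU}_*(X)[\Delta^{-1}]\to\mathrm{TJF}_*(X)$ is surjective, where $\Delta\in\mathrm{MSU}_{24}$ lifts the discriminant.*

This statement becomes false if one omits the quotient by $I(X)$ or replaces TJF by tjF (Remark 7.5). Its models are the theorem of Conner and Floyd on K-theory [CF66b] and the construction of elliptic homology from $\mathbb{HP}^2$-bundles by Kreck and Stolz [KS93]. A version of complex elliptic homology over $\mathbb Z[\frac12]$ was obtained in [Tot00].

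We use the surjectivity and flop invariance theorems of [BY26] as input and do not reprove them. The computation of Milnor numbers in Section 4 follows Totaro's method. The image of our section is an integral counterpart of the sub-spectral sequence in [BY26, Lemma 7.2].

Sections 2 and 3 recall what we need about tjF and MSU. Section 4 determines $I$, and Section 5 deduces Theorem 1.1. Double flops are treated in Section 6, which contains the proofs of Theorem 1.2 and Corollary 1.3. Theorem 1.4 is proved in Section 7.

## 2. Topological Jacobi forms and SU-flops

We use the following properties of topological Jacobi forms.

**Fact 2.1** ([BM25, Theorems 1.7 and 1.9], [BY26, Theorems 1.1, 1.2, 3.6 and Corollary 5.8]).

1. *There is a spectrum $P_\infty$ with only even cells such that $\mathrm{TJF}\simeq\mathrm{TMF}\wedge P_\infty$ and $\mathrm{tjF}=\mathrm{tmf}\wedge P_\infty$. The group $\pi_*\mathrm{tjF}$ is a subring of $\pi_*\mathrm{TJF}$, and $\pi_*\mathrm{TJF}=\pi_*\mathrm{tjF}[\Delta^{-1}]$ with $|\Delta|=24$.*
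2. *The torsion subgroup of $\pi_*\mathrm{tjF}$ is $\eta\,\mathbb F_2[x_4,x_8]\oplus\eta^2\,\mathbb F_2[x_4,x_8]$, where $|x_i|=2i$. The edge map $\pi_*\mathrm{tjF}\to\mathrm{jF}$ to weak Jacobi forms is a rational isomorphism.*
3. *The map $\mathrm{Jac}$ is an $E_1$-map. It lifts to a map $\mathrm{jac}\colon\mathrm{MSU}\to\mathrm{tjF}$ that is surjective in homotopy. The composite of $\mathrm{jac}$ with the edge map is the classical elliptic genus $\mathrm{jac}_{\mathrm{clas}}$.*

Let $Z$ be a stably complex manifold with complex vector bundles $V_A,V_B$ of rank two. The *flop* of these data is the projective bundle $\mathbb{CP}(V_A\oplus V_B^*)$ with the stably complex structure

$$TZ\oplus\big(V_A\otimes\mathcal O(1)\big)\oplus\big(V_B\otimes\mathcal O(-1)\big).\tag{2.2}$$

An SU-structure on $TZ\oplus V_A\oplus V_B$ makes the flop an SU-manifold. As in [BY26, Section 8], this construction is represented by a map of spectra

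$$f\colon Y=\Sigma^6\mathrm{MU}(2)\wedge\mathrm{MU}(2)\to\mathrm{MSU},$$

where $\mathrm{MU}(2)$ has its bottom cell in dimension 0. For every MSU-module $E$ and spectrum $X$, it induces $f_*\colon E_*(Y\wedge X)\to E_*(X)$, naturally in $E$.

**Definition 2.3.** Let $I(X)$ be the image of $f_*\colon\mathrm{MSU}_*(Y\wedge X)\to\mathrm{MSU}_*(X)$, and let $I=I(S^0)$.

**Fact 2.4** ([BY26, Theorem 8.6], [Tot00, Theorem 6.1]). *The composite $\mathrm{Jac}\circ f$ is null. The classical elliptic genus induces an isomorphism*

$$(\mathrm{MSU}_*/I)[\tfrac12]\cong\mathrm{jF}[\tfrac12]=\mathbb Z[\tfrac12,b_2,b_3,b_4],\qquad |b_i|=2i.$$

## 3. The homotopy of MSU

Let $\mathrm{MW}=\mathrm{MSU}\wedge C\eta$ be the $c_1$-spherical bordism spectrum. There is an exact sequence of $\mathrm{MSU}_*$-modules

$$\cdots\to\mathrm{MSU}_{n-1}\xrightarrow{\eta}\mathrm{MSU}_n\xrightarrow{\iota}\mathrm{MW}_n\xrightarrow{\delta}\mathrm{MSU}_{n-2}\xrightarrow{\eta}\cdots.\tag{3.1}$$

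We choose the sign of $\delta$ so that $\partial=\iota\delta$ sends a manifold to the submanifold dual to $c_1$. We write $s_n$ for the Milnor number. Put $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise.

The next statement is due to Conner–Floyd [CF66a], Wall and Stong [Sto68, Chapter X]. Modern accounts are [CLP19, Sections 5–7] and [CP23].

**Fact 3.2.**

1. *The forgetful map $\mathrm{MW}\to\mathrm{MU}$ has an MSU-linear retraction $\pi$. It sends $M$ to the submanifold of $M\times\mathbb{CP}^1$ dual to $\det TM\otimes\mathcal O(1)$.*
2. *With the product*
$$a*b=\pi(ab)=ab+2\big([\mathbb{CP}^1]^2-[\mathbb{CP}^2]\big)\,\partial a\,\partial b,$$
*the map $\iota$ is a ring homomorphism and $\mathrm{MW}_*=\mathbb Z[\rho_1,\rho_3,\rho_4,\dots]$. Here $|\rho_n|=2n$, $\rho_1=[\mathbb{CP}^1]$, and $s_n(\rho_n)=\pm m_nm_{n-1}$ for $n\geq3$. We have*
$$\partial(a*b)=a*\partial b+\partial a*b-\rho_1*\partial a*\partial b,$$
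*and the generators can be chosen with $\partial\rho_1=2$ and $\partial\rho_{2k}=\rho_{2k-1}$ for $k\geq2$.*
3. *The kernel of $\iota$ is the torsion subgroup. The image of $\iota$ in degree $n$ is the group of $\partial$-cycles if $n\not\equiv4\pmod 8$, and the group of $\partial$-boundaries if $n\equiv4\pmod 8$.*
4. *Torsion occurs only in degrees $8j+1$ and $8j+2$. Multiplication by $\eta$ maps $\mathrm{MSU}_{8j}$ onto $\mathrm{MSU}_{8j+1}$, and maps $\mathrm{MSU}_{8j+1}$ isomorphically onto the torsion of $\mathrm{MSU}_{8j+2}$. All other odd groups vanish.*

From now on, products in $\mathrm{MW}_*$ are taken with respect to $*$, which we omit. The product rule gives

$$2w=\partial(\rho_1w)+\rho_1\,\partial w.\tag{3.3}$$

Hence $\mathrm{MW}_*\otimes\mathbb Q$ is free over $\mathrm{MSU}_*\otimes\mathbb Q$ on $1$ and $\rho_1$.

For generators as in Fact 3.2(2), put

$$\nu_k=\rho_{2k}^2-\rho_1\rho_{2k-1}\rho_{2k}\quad(k\geq2),\qquad R=\mathbb Z[\rho_1,\rho_3,\rho_4].$$

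The $\nu_k$ are cycles, and $R$ is closed under $\partial$. We write $H$ for $\partial$-homology. The following computation is classical; we include it because we need it for any choice of generators.

**Lemma 3.4.** *We have $H(\mathrm{MW}_*)=\mathbb F_2[\rho_1^2,\nu_2,\nu_3,\dots]$ and $H(R)=\mathbb F_2[\rho_1^2,\nu_2]$.*

*Proof.* Let $W_k$ be the subring generated by the $\rho_i$ with $i\leq2k$. Then $H(W_1)=\mathbb F_2[\rho_1^2]$.

For $k\geq2$, the ring $W_k$ is free on $1$ and $\rho_{2k}$ over the subcomplex $V=W_{k-1}[\rho_{2k-1},\nu_k]$. For $v\in V$ we have
$$\partial(\rho_{2k}v)=\rho_{2k}\,\partial v+\rho_{2k-1}(v-\rho_1\partial v).$$
So $W_k/V$ is a shift of $V$, and the connecting map is multiplication by $\rho_{2k-1}$ on $H(V)=H(W_{k-1})[\rho_{2k-1},\nu_k]$. This map is injective. Therefore $H(W_k)=H(W_{k-1})[\nu_k]$. □

Define $C_{4k}\in\mathrm{MSU}_{8k}$ by $\iota(C_4)=\rho_1^4$ and $\iota(C_{4k})=\nu_k$ for $k\geq2$. By (3.1), the annihilator $\mathrm{ann}(\eta)\subset\mathrm{MSU}_*$ is the image of $\delta$. Hence $\mathrm{MSU}_{8j+1}\cong H_{8j}(\mathrm{MW}_*)$, and

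$$\mathrm{MSU}_*/\mathrm{ann}(\eta)=\mathbb F_2[\eta,C_4,C_8,C_{12},\dots]/(\eta^2).\tag{3.5}$$

## 4. The ideal of SU-flops

We first describe flops in $\mathrm{MW}_*$ and then return to $\mathrm{MSU}_*$.

**4.1. Flops in $c_1$-spherical bordism.** Let $K$ be the image of $f_*\colon\mathrm{MW}_*(Y)\to\mathrm{MW}_*$. By naturality, $\iota(I)\subset K$ and $\delta(K)\subset I$. So $K$ is closed under $\partial$.

Let $I^U\subset\mathrm{MU}_*$ be the ideal $f_*\mathrm{MU}_*(Y)$. Both $\pi$ and the forgetful map are MSU-linear, so $K\subset I^U$ and $K=\pi(I^U)$. Since $a*b=\pi(ab)$, it follows that $K$ is an ideal of $\mathrm{MW}_*$.

**Lemma 4.1.** *For each $n\geq5$, the ideal $K$ contains an element of degree $2n$ with Milnor number $m_nm_{n-1}$.*

*Proof.* The group $s_n(K_{2n})$ is contained in $m_nm_{n-1}\mathbb Z$. We show that it has index one.

The class $\delta(\rho_1\rho_n)$ has Milnor number $\pm2m_nm_{n-1}$ by (3.3). By Fact 2.4, its product with some power of 2 is decomposable modulo $I$. So the index is a power of 2.

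Now take $Z=\mathbb{CP}^i\times\mathbb{CP}^j$ with $i+j=n-3$, and let $x,y$ be the hyperplane classes. Let $V_A$ be the sum of the two hyperplane bundles and let $V_B$ be trivial. Denote the flop by $E_j$.

Put $u=c_1(\mathcal O(1))$. The last two summands of (2.2) have Chern roots $u+x$, $u+y$, $-u$, $-u$. For $c\in H^2(Z)$, integration along the fiber sends $(u+c)^n$ to the complete symmetric polynomial $h_{n-3}(c-x,c-y,c,c)$. Thus $s_n(E_j)$ is the coefficient of $x^iy^j$ in
$$h_{n-3}(x-y,x,x)+h_{n-3}(y-x,y,y)-2h_{n-3}(x,y).$$
Using $\sum_{m\leq N}\binom mj(N-m+1)=\binom{N+2}{j+2}$, we obtain

$$s_n(E_j)=(-1)^j\binom{n-1}{j+2}+(-1)^i\binom{n-1}{j}-2\;\equiv\;\binom{n+1}{j+2}\pmod 2.$$

The description of $\pi$ gives $s_n(\pi M)=s_n(M)-(n+1)c_1^n[M]$. The class $c_1(E_j)$ is pulled back from $Z$, so its $n$th power vanishes. Hence $\pi(E_j)\in K$ has the same Milnor number as $E_j$.

If neither $n$ nor $n+1$ is a power of 2, then $\binom{n+1}{l}$ is odd for some $2\leq l\leq n-1$. So some $s_n(E_j)$ is odd.

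In the remaining cases $m_nm_{n-1}$ is even, and we use
$$s_n(E_0)=\begin{cases}n(n-3)/2,&n\text{ odd},\\ (n+1)(n-4)/2,&n\text{ even}.\end{cases}$$
For $n=2^k-1$ and $n=2^k$ with $k\geq3$, this number is $2$ modulo $4$. So the index is odd in all cases. □

**Proposition 4.2.** *The generators in Fact 3.2(2) can be chosen so that $K=(\rho_5,\rho_6,\rho_7,\dots)$. In particular, $\mathrm{MW}_*=R\oplus K$ as complexes.*

*Proof.* Start with any choice. For $n\geq3$, the number $s_n$ vanishes on $*$-decomposables. So Lemma 4.1 shows that $R\to\mathrm{MW}_*/K$ is surjective.

By (3.3), rationally $K=I\oplus\rho_1I$. By Fact 2.4, the Poincaré series of $(\mathrm{MW}_*/K)\otimes\mathbb Q$ is therefore
$$\frac{1+t^2}{(1-t^4)(1-t^6)(1-t^8)}=\frac1{(1-t^2)(1-t^6)(1-t^8)}.$$
This is the Poincaré series of $R$. Since $R$ is torsion-free, $R\cong\mathrm{MW}_*/K$.

The resulting ring retraction $r\colon\mathrm{MW}_*\to R$ commutes with $\partial$. Replace $\rho_n$ by $\rho_n-r(\rho_n)$ for $n\geq5$. The new generators lie in $K$ and still satisfy $\partial\rho_{2k}=\rho_{2k-1}$. □

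We fix such generators, and with them the classes $C_{4k}$. By Lemma 3.4,

$$H(K)=(\nu_3,\nu_4,\dots)\subset H(\mathrm{MW}_*).\tag{4.3}$$

**4.2. Flops in SU-bordism.** The spectrum $Y$ has only even cells, so $Sq^2$ is a differential on $H^*(Y;\mathbb F_2)$.

**Lemma 4.4.** *The $Sq^2$-cohomology of $Y$ is concentrated in degrees $\equiv6\pmod 8$. Moreover, $\mathrm{MSU}_{n+1}(Y)=0$ for all even $n\not\equiv6\pmod 8$.*

*Proof.* Let $U$ be the Thom class of $\mathrm{MU}(2)$. Then
$$Sq^2(Uc_1^ac_2^b)=(1+a+b)\,Uc_1^{a+1}c_2^b.$$
So the $Sq^2$-cohomology of $\mathrm{MU}(2)$ has as a basis the classes $Uc_2^b$ with $b$ odd, whose degrees are $4$ modulo $8$. The first claim follows from the Künneth formula.

In the Atiyah–Hirzebruch spectral sequence, the terms of total degree $n+1$ are the groups $H_p(Y;\mathrm{MSU}_{8j+1})$ with $p=n-8j$. The differentials
$$H_{p+2}(Y;\mathrm{MSU}_{8j})\to H_p(Y;\mathrm{MSU}_{8j+1})\to H_{p-2}(Y;\mathrm{MSU}_{8j+2})$$
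are given by the dual of $Sq^2$ tensored with multiplication by $\eta$. By Fact 3.2(4), the homology in the middle is the $Sq^2$-homology in degree $p$ tensored with $\mathrm{MSU}_{8j+1}$. It vanishes for $n\not\equiv6\pmod 8$. □

**Proposition 4.5.** *We have $I=\delta(K)$.*

*Proof.* We have to show $I\subset\delta(K)$. In odd degrees $I$ vanishes, by Fact 3.2(4) and Lemma 4.4.

For even $n\not\equiv6\pmod 8$, Lemma 4.4 shows that $\delta\colon\mathrm{MW}_{n+2}(Y)\to\mathrm{MSU}_n(Y)$ is surjective. The claim follows by naturality.

For $n\equiv6\pmod 8$, the group $\iota(I_n)$ consists of cycles in $K$. These are boundaries in $K$, because (4.3) is concentrated in degrees divisible by 4. Since $\iota$ is injective in degree $n$, we are done. □

## 5. The kernel of the topological elliptic genus

The splitting $\mathrm{MW}_*=R\oplus K$ gives two graded subgroups $A$ and $L$ of $\mathrm{MSU}_*$, defined by the following table and zero in the remaining degrees.

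| degree | $A$ | $L$ |
|---|---|---|
| $8j$ | $\iota^{-1}(R_{8j})$ | $\iota^{-1}(K_{8j})$ |
| $8j+1$ | $\eta A_{8j}$ | $\eta L_{8j}$ |
| $n\equiv2,4,6\pmod 8$ | $\delta(R_{n+2})$ | $\delta(K_{n+2})$ |

**Lemma 5.1.** *We have $\mathrm{MSU}_*=A\oplus L$. The subgroup $A$ is a subring, with torsion subgroup $\eta\,\mathbb F_2[C_4,C_8]\oplus\eta^2\,\mathbb F_2[C_4,C_8]$. Furthermore,*
$$L=I+(C_{12},C_{16},\dots),\qquad L\cap\mathrm{ann}(\eta)=I.$$

*Proof.* The group $\mathrm{MSU}_{8j}$ is the group of cycles in $\mathrm{MW}_{8j}$, and $\mathrm{MSU}_{8j+1}=H_{8j}(\mathrm{MW}_*)$. For $n\equiv2,4,6\pmod 8$, the map $\delta$ identifies $\mathrm{MSU}_n$ with the quotient of $\mathrm{MW}_{n+2}$ by the cycles or by the boundaries. Each of these descriptions respects the splitting of complexes. Hence $\mathrm{MSU}_*=A\oplus L$.

The group $A$ is spanned by $\delta(R)$ and the groups $A_{8j}$ and $\eta A_{8j}$, and $\iota(A)\subset R$. We have $a\,\delta(w)=\delta(\iota(a)w)$. We also have $\eta^2=\delta(\rho_1^2)$, because $\rho_1^2$ is not in the image of $\iota$. These formulas show that $A$ is a subring and that $\eta^2L\subset\delta(K)$. The description of the torsion now follows from Fact 3.2(4) and Lemma 3.4.

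By Proposition 4.5, $L$ and $I$ agree in all degrees other than $8j$ and $8j+1$, and $\eta$ acts by zero in those other degrees. In degree $8j$, the group $L$ consists of the cycles in $K$, while both $I$ and $L\cap\mathrm{ann}(\eta)$ consist of the boundaries in $K$. In degree $8j+1$, both $I$ and $\mathrm{ann}(\eta)$ vanish. Together with (4.3), this proves the last two formulas. □

**Proposition 5.2.** *We have $\ker(\mathrm{jac})=L$, and $\mathrm{jac}$ restricts to a ring isomorphism $A\cong\pi_*\mathrm{tjF}$.*

*Proof.* The genus vanishes on $I$. For $k\geq3$ we have $2C_{4k}\in L\cap\mathrm{ann}(\eta)=I$, and $\pi_{8k}\mathrm{tjF}$ is torsion-free. So the genus vanishes on $C_{4k}$, and hence on $L$.

It follows that $A\to\pi_*\mathrm{tjF}$ is surjective. It is a rational isomorphism by Fact 2.4, since $L/I$ is torsion. Its kernel is therefore torsion, and it maps the torsion subgroup of $A$ onto that of $\pi_*\mathrm{tjF}$. By Lemma 5.1 and Fact 2.1(2), these two groups have the same finite order in each degree. So the kernel is zero. □

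*Proof of Theorem 1.1.* The formula for $I$ follows from Lemma 5.1 and Proposition 5.2.

We have $\mathrm{MSU}_*/I=A\oplus L/I$, and $L/I$ embeds in the ring (3.5) as the ideal $(C_{12},C_{16},\dots)$. This ideal is free over $A/(A\cap\mathrm{ann}(\eta))=\mathbb F_2[\eta,C_4,C_8]/(\eta^2)$ on the nonconstant monomials in $C_{12},C_{16},\dots$. If $y\in A$ and $\eta y=0$, then $yC_{4k}\in I$ for $k\geq 3$. This gives the presentation.

Finally, there are $p(j)$ monomials of degree $8j$ in $C_4,C_8,C_{12},\dots$. Exactly $\lfloor j/2\rfloor+1$ of them involve only $C_4$ and $C_8$. □

*Remark* 5.3. The first class not generated by flops is detected by the Chern number $s_{(6,6)}$ of the symmetric function $\sum_{i<j}t_i^6t_j^6$. The product formula gives $s_{(6,6)}(C_{12})\equiv s_6(\rho_6)^2=49\pmod 2$. On the other hand, for a $c_1$-spherical manifold $M$ of dimension 26, Wu's formula gives
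$$s_{(6,6)}(\partial M)=c_1s_{(6,6)}[M]\equiv Sq^2\big(s_{(3,3)}^2\big)[M]=0\pmod 2.$$
So $s_{(6,6)}$ is even on $I$. ⌟

## 6. Double flops

Write $D_rX=(X^{\wedge r})_{h\Sigma_r}$ for the $r$th extended power of a spectrum $X$.

**Definition 6.1.** Let $I_r$ be the image in homotopy of the MSU-module map $\mathrm{MSU}\wedge D_rY\to\mathrm{MSU}$ induced by
$$D_rY\xrightarrow{D_rf}D_r\mathrm{MSU}\to\mathrm{MSU}.$$
Thus $I_1=I$. Let $\mathrm{MSU}/\!/\mathrm{flop}$ be the pushout in $E_\infty$-ring spectra of $S\leftarrow\bigvee_{r\geq0}D_rY\to\mathrm{MSU}$, where the two maps are induced by $0$ and by $f$.

*Remark* 6.2. The spectrum $D_rY$ is a Thom spectrum over the classifying space of $(U(2)\times U(2))\wr\Sigma_r$. A class in $\mathrm{MSU}_*(D_rY)$ is represented by a closed manifold $Z$, an $r$-sheeted covering $p\colon\widetilde Z\to Z$, rank two bundles $V_A,V_B$ on $\widetilde Z$, and an SU-structure on $TZ+p_*(V_A+V_B-\mathbb C)$. Its image in $\mathrm{MSU}_*$ is the bundle over $Z$ whose fiber at $z$ is the product of the $r$ twisted projective spaces over the points of $p^{-1}(z)$. ⌟

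**6.1. The classes $C_{4k}$ as double flops.** The cycle $\nu_k$ is the norm of $\rho_{2k}$ for the ring involution $w\mapsto w-\rho_1\partial w$. We realize this norm, up to a flop, by a power operation.

**Lemma 6.3.** *Let $n$ be even and $X=S^{2n-2}\cup_\eta e^{2n}$. There is a class $u\in\mathrm{MSU}_{4n}(D_2X)$ that maps to the class of the bottom cell in $\mathrm{MSU}_{4n}(D_2S^{2n})$.*

*Proof.* The spectrum $D_2X$ has a filtration $F_0\to F_1\to D_2X$ with
$$F_0=D_2S^{2n-2},\qquad F_1/F_0=S^{4n-2},\qquad D_2X/F_1=D_2S^{2n}.$$
The obstruction to the existence of $u$ lies in $\mathrm{MSU}_{4n-1}(F_1)$.

The map $X\wedge X\to D_2X$ is filtered and sends the top cell to the bottom cell of $D_2S^{2n}$. That top cell is attached by $\eta$ to each of the two middle cells, and both of these map to $F_1/F_0$ with degree $\pm1$. So the image of the obstruction in $\mathrm{MSU}_{4n-1}(F_1/F_0)$ is $2\eta=0$. It remains to show that $\mathrm{MSU}_{4n-1}(F_0)=0$.

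The spectrum $\Sigma^{4-4n}F_0$ is the Thom spectrum over $\mathbb{RP}^\infty$ of $2n-2$ copies of the reduced tautological line bundle. Let $U$ be its Thom class and let $t$ generate $H^1(\mathbb{RP}^\infty;\mathbb F_2)$. Since $n$ is even,
$$Sq^1U=0,\qquad Sq^2U=Ut^2,\qquad Sq^2(Ut)=Ut^3.$$
In total degree 3, the Atiyah–Hirzebruch spectral sequence for MSU has the three nonzero terms $E^2_{3,0}$, $E^2_{2,1}$ and $E^2_{1,2}$, each of order 2. By these formulas, the differentials
$$E^2_{3,0}\to E^2_{1,1},\qquad E^2_{2,1}\to E^2_{0,2},\qquad E^2_{3,1}\to E^2_{1,2}$$
are isomorphisms. So nothing survives. □

**Proposition 6.4.** *We have $C_{4k}\in I+I_2$ for all $k\geq3$.*

*Proof.* Put $n=2k$, and take $X$ and $u$ as in Lemma 6.3. Since $\rho_{2k}\in K$, it lifts to $\mathrm{MW}_{2n}(Y)$. As $X$ is the $2n$-fold suspension of the dual of $C\eta$, this lift is an MSU-module map $\mathrm{MSU}\wedge X\to\mathrm{MSU}\wedge Y$. Taking extended squares in MSU-modules gives
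$$\mathrm{MSU}\wedge D_2X\to\mathrm{MSU}\wedge D_2Y\to\mathrm{MSU}.$$
Let $P\in I_2$ be the image of $u$. We compute $P$ rationally.

Let $a,b\in\pi_*X\otimes\mathbb Q$ be the classes of the bottom and top cells. The map $\mathrm{MSU}\wedge X\to\mathrm{MSU}$ sends $a$ to $\pm\partial\rho_{2k}=\pm\rho_{2k-1}$. It sends $b$ to the image of $\rho_{2k}$ under the retraction $\mathrm{MW}_*\otimes\mathbb Q\to\mathrm{MSU}_*\otimes\mathbb Q$ induced by the rational splitting of $C\eta$. This retraction is $\mathrm{MSU}_*$-linear, and it kills $\rho_1$ for degree reasons. By (3.3), the image of $b$ is $\rho_{2k}-\frac12\rho_1\rho_{2k-1}$.

The rational homotopy of $D_2X$ has basis $a^2,ab,b^2$. We have $\mathrm{MSU}_2\otimes\mathbb Q=0$ and $\mathrm{MSU}_4\otimes\mathbb Q=\mathbb Q\rho_1^2$. Hence $u=b^2+\lambda\rho_1^2a^2$ for some $\lambda\in\mathbb Q$, and

$$\iota(P)=\big(\rho_{2k}-\tfrac12\rho_1\rho_{2k-1}\big)^2+\lambda\rho_1^2\rho_{2k-1}^2=\nu_k+\big(\lambda+\tfrac14\big)\rho_1^2\rho_{2k-1}^2.$$

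The left side lies in the polynomial ring $\mathrm{MW}_*$, so $\lambda+\frac14$ is an integer. Moreover,
$$\rho_1^2\rho_{2k-1}^2=\partial(\rho_1^2\rho_{2k-1}\rho_{2k})\in\iota(I).$$
Since $\iota$ is injective in degree $8k$, we conclude that $P-C_{4k}\in I$. □

**6.2. Invariance under multiple flops.** The genus $\mathrm{Jac}$ is only provided as an $E_1$-map. To see that it vanishes on $I_r$, we compare it with genera that come from $E_\infty$-maps.

The Ochanine genus $\beta\colon\mathrm{MSpin}_*\to\mathrm{KO}_*[[q]]$ evaluates the class
$$\bigotimes_{m\geq1}\mathrm{Sym}_{q^m}\big(TM-\dim M\big)^{(-1)^m}$$
on the KO-fundamental class of $M$.

**Fact 6.5** ([Och87], [Och91]). *Rationally, $\beta$ is an oriented genus that vanishes on the projectivization of every complex vector bundle of even rank over a closed oriented manifold. The genus of a spin manifold of dimension $8j$ is a homogeneous integral polynomial in two series*
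$$\gamma=-8\beta(\mathbb{CP}^2)\in1+24q\,\mathbb Z[[q]],\qquad\varepsilon\in q+q^2\mathbb Z[[q]],$$
*of degrees 4 and 8. Substituting $\gamma=-8$ and $\varepsilon=1$ gives the signature.*

**Lemma 6.6.** *For each $N\geq1$, the reduction of $\beta|_{\mathrm{MSU}_*}$ modulo $q^N$ is induced by an $E_\infty$-map $\beta_N\colon\mathrm{MSU}\to\mathrm{ko}[q]/q^N$. The composite $\beta_N\circ f$ is null on every finite skeleton of $Y$.*

*Proof.* Consider the topological groupoid of finite-dimensional real vector spaces graded by $\{0,\dots,N-1\}$, with direct sum and the truncated tensor product. Its group completion is an $E_\infty$-algebra $T=\mathrm{ko}[q]/q^N$ over ko, and additively it is a sum of $N$ copies of ko.

The functor $V\mapsto\bigoplus_i\mathrm{Sym}^i(V)q^{mi}$ is symmetric monoidal from direct sums to tensor products, and its values are units in $\pi_0T$. It therefore defines a map of spectra $\sigma_m\colon\mathrm{ko}\to\mathrm{gl}_1T$.

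The Atiyah–Bott–Shapiro orientation gives an $E_\infty$-map $\mathrm{MSU}\to\mathrm{ko}\to T$ [AHR10]. Multiplying the Thom class of an $E_\infty$-orientation by a unit that comes from a map of spectra $\mathrm{bsu}\to\mathrm{gl}_1T$ gives another $E_\infty$-orientation [ABGHR14]. We apply this to the restriction of $-\sum_{0<m<N}(-1)^m\sigma_m$, where the overall sign converts normal into tangential classes. The result is $\beta_N$.

Let $x\in\mathrm{ko}^0(Y)$ be a component of $\beta_N\circ f$. By Fact 6.5 it vanishes rationally, since flops are projectivizations of bundles of rank four. As $Y$ has only even cells, the image of $x$ in $\mathrm{ku}^0(Y)$ vanishes. So $x=\eta z$ for some $z\in\mathrm{ko}^1(Y)$.

The Atiyah–Hirzebruch terms for $\mathrm{ko}^1(Y)$ are the groups $H^p(Y;\pi_{p-1}\mathrm{ko})$ with $p\equiv2\pmod 8$. On the $E_3$-page they become the $Sq^2$-cohomology of $Y$ in these degrees, which is zero by Lemma 4.4. Hence $z$, and with it $x$, vanishes on every finite skeleton. □

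*Proof of Corollary 1.3.* Lemma 6.6 gives $\beta(I)=0$. For $k\geq3$ we have $2C_{4k}\in I$, so $\beta(C_{4k})=0$. Thus both $\beta$ and $\mathrm{jac}_{\mathrm{clas}}$ vanish on $L=\ker(\mathrm{jac})$. The kernel of $\mathrm{jac}_{\mathrm{clas}}$ on $A$ is the torsion subgroup. It remains to show that $\beta$ is injective on the torsion of $A$.

In degrees divisible by 8, the reduction $\bar\beta$ of $\beta$ modulo 2 factors through (3.5), since it is determined by $\beta(\eta x)$. The image of $\rho_1^2$ in $\mathrm{MU}_*$ is $9[\mathbb{CP}^1]^2-8[\mathbb{CP}^2]$. Hence $\beta(C_4)=\gamma^2$ and $\bar\beta(C_4)=1$.

Let $G$ be the Grassmannian of 2-planes in $\mathbb C^6$, with tautological bundle $S$. As real bundles,
$$TG\oplus(S^*\otimes S)\cong(S^*\oplus S)^{\oplus3},$$
so the 16-manifold $G$ admits an SU-structure. Its Euler characteristic is 15, so its signature is odd. By Fact 6.5, $\bar\beta(G)=a+b\varepsilon+\varepsilon^2$ with $a,b\in\mathbb F_2$, and this series is not constant.

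In (3.5), the class of $G$ is a combination of $C_4^2$ and $C_8$. So $\bar\beta(C_8)\in\mathbb F_2[[q]]$ is not constant, and hence is transcendental over $\mathbb F_2$. It follows that $\bar\beta$ is injective on each homogeneous part of $\mathbb F_2[C_4,C_8]$. Multiplication by $\eta$ and by $\eta^2$ is injective on $\mathrm{KO}_{8j}/2$, so the claim follows from Lemma 5.1. □

*Proof of Theorem 1.2.* The section is provided by Proposition 5.2. Let $J$ be the kernel of $\mathrm{MSU}_*\to\pi_*(\mathrm{MSU}/\!/\mathrm{flop})$. By construction, $J$ contains every $I_r$. By Lemma 5.1 and Proposition 6.4,
$$\ker(\mathrm{jac})\subset I+I_2\subset J.$$

Conversely, let $x\in J$. The spectrum $\mathrm{MSU}/\!/\mathrm{flop}$ is the filtered colimit of the $E_\infty$-rings $Q_m$ obtained by killing the restriction of $f$ to the $m$-skeleton of $Y$. So $x$ vanishes in some $\pi_*Q_m$. By Lemma 6.6, each $\beta_N$ factors through $Q_m$. Hence $\beta(x)=0$.

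The rationalization of MSU is a free $E_\infty$-algebra over $H\mathbb Q$. Therefore $\mathrm{jac}_{\mathrm{clas}}$ is induced by an $E_\infty$-map to the rational ring spectrum with homotopy $\mathrm{jF}\otimes\mathbb Q$. Its composite with $f$ is zero on rational homotopy, hence null. So this map also factors through $Q_m$, and $\mathrm{jac}_{\mathrm{clas}}(x)=0$.

Corollary 1.3 now gives $\mathrm{jac}(x)=0$. □

## 7. A Conner–Floyd isomorphism

Call a map $g\colon P\to N$ of spectra *universally surjective* if $P_*(X)\to N_*(X)$ is surjective for every spectrum $X$. We show that, for suitable modules, it is enough to test this on $X=S^0$ and $X=C\eta$.

**7.1. Modules over KO.** We use the following form of Bousfield's characterization of free modules in united K-theory.

**Fact 7.1** ([Bou90, Theorem 3.2]). *A KO-module $M$ for which $\pi_*(M\wedge C\eta)$ is free abelian is a sum of suspensions of $\mathrm{KO}$, of $\mathrm{KO}\wedge C\eta\simeq\mathrm{KU}$, and of $\mathrm{KO}\wedge C(\eta^2)$.*

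If $\pi_*(M\wedge C\eta)$ is also even, then summands of the last kind do not occur.

**Lemma 7.2.** *Let $g\colon P\to N$ be a map of KO-modules such that $N_*(C\eta)$ is even and torsion-free. If $g$ is surjective on $\pi_*$ and on the homology of $C\eta$, then $g$ is universally surjective.*

*Proof.* By duality for finite spectra, it is enough to lift every module map $\alpha\colon M\to N$ with $M$ a finite KO-module. A class in $M_i(C\eta)$ is the same as a module map $\Sigma^{i-2}\mathrm{KU}\to M$. The class lies in the image of the induced map on the homology of $C\eta$. The groups $\mathrm{KU}_*(C\eta)$ are even and free.

First cone off the maps corresponding to finitely many generators of the torsion in $M_0(C\eta)$. These maps are themselves torsion. So the cofiber $M'$ has $M'_0(C\eta)=M_0(C\eta)/\text{torsion}$.

Next cone off the maps corresponding to finitely many generators of $M'_1(C\eta)$. The cofiber $M''$ has $M''_1(C\eta)=0$. The group $M''_0(C\eta)$ is an extension of a subgroup of a free abelian group by $M'_0(C\eta)$, so it is free.

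The hypothesis on $N$ allows us to extend $\alpha$ over $M'$ and then over $M''$. By Bott periodicity and Fact 7.1, $M''$ is a sum of suspensions of KO and KU. Maps from such modules to $N$ lift to $P$ by the hypothesis on $g$. □

**Lemma 7.3.** *Let $E=\mathrm{MSU}[C_4^{-1}]_{(2)}$. Then $E_*(\mathrm{KO})$ is faithfully flat over $E_*$. For every $E$-module $N$,*
$$N_*(\mathrm{KO})\cong\pi_*N\otimes_{E_*}E_*(\mathrm{KO}).$$

*Proof.* By Bott periodicity, KO is a sequential colimit of the spectra $\Sigma^{-8k-4}\Sigma^\infty BSp$. Their cells lie in dimensions divisible by 4. Since $\mathrm{MSU}_{4m-1}=0$ for all $m$, their smash products with MSU are free MSU-modules. This proves flatness and the displayed formula.

For faithfulness we forget the grading. Let $\kappa$ be a residue field of $E_*$. We must show that $\mathrm{MSU}_*(\mathrm{KO})\otimes_{\mathrm{MSU}_*}\kappa\neq0$.

The kernel of $\iota$ is nilpotent. The ring $\mathrm{MW}_*$ is integral over the image of $\iota$, because that image contains $\rho_1^4$, $\rho_{2k-1}$ and $\nu_k$. By lying over, $\mathrm{MW}_*\otimes_{\mathrm{MSU}_*}\kappa\neq0$. Since $\mathrm{MW}_*$ is an $\mathrm{MSU}_*$-module retract of $\mathrm{MU}_*$, the ring $\mathrm{MU}_*\otimes_{\mathrm{MSU}_*}\kappa$ is nonzero. Choose a homomorphism from it to an algebraically closed field $\Omega$.

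The characteristic of $\Omega$ is 0 or 2. In the second case $[\mathbb{CP}^1]$ is nonzero in $\Omega$, because $C_4\equiv[\mathbb{CP}^1]^4\pmod 2$ in $\mathrm{MU}_*$. So the formal group over $\Omega$ has height at most one, and is isomorphic to the multiplicative formal group. This means that the ring $\mathrm{MU}_*(\mathrm{KU})\otimes_{\mathrm{MU}_*}\Omega$ is nonzero. It receives a ring homomorphism from $\mathrm{MSU}_*(\mathrm{KO})\otimes_{\mathrm{MSU}_*}\kappa$, which is therefore nonzero too. □

**7.2. Modules over MSU.** Let $\Delta\in A_{24}$ be the lift of the discriminant given by Proposition 5.2.

**Proposition 7.4.** *Let $g\colon P\to N$ be a map of $\mathrm{MSU}[\Delta^{-1}]$-modules such that $\mathrm{MU}_*(N)$ is even and flat over $\mathrm{MU}_*$. If $g$ is surjective on $\pi_*$ and on the homology of $C\eta$, then $g$ is universally surjective.*

*Proof.* Let $G$ be the cokernel of $P_*(X)\to N_*(X)$. Every element of degree 24 in $\mathbb F_2[C_4,C_8]$ is divisible by $C_4$. Hence $\Delta=aC_4+s$ for some $a,s\in A$ with $\eta s=0$. It is therefore enough to prove that
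$$G[s^{-1}]=0,\qquad G[\tfrac12]=0,\qquad G[C_4^{-1}]_{(2)}=0.$$
The hypotheses are preserved by each of these localizations, so we localize $P$ and $N$ accordingly.

In the first two cases, let $E$ be $\mathrm{MSU}[s^{-1}]$ or $\mathrm{MSU}[\frac12]$. Then $\eta=0$ in $E_*$, so $E_*$ is even. Consequently $E\wedge\mathrm{MU}$ is a free $E$-module with the unit as a basis element. It follows that $\mathrm{MU}_*(P)\to\mathrm{MU}_*(N)$ is surjective. By flatness,
$$\mathrm{MU}_*(N\wedge X)=\mathrm{MU}_*(N)\otimes_{\mathrm{MU}_*}\mathrm{MU}_*(X).$$
So $\mathrm{MU}_*(P\wedge X)\to\mathrm{MU}_*(N\wedge X)$ is surjective as well. Its cokernel is $G\otimes_{E_*}E_*(\mathrm{MU})$, and hence $G=0$.

In the third case, let $E$ be as in Lemma 7.3. By that lemma, $g\wedge\mathrm{KO}$ is surjective on $\pi_*$ and on the homology of $C\eta$. Moreover,
$$(N\wedge\mathrm{KO})_*(C\eta)=\mathrm{KU}_*(N)=\mathrm{KU}_*\otimes_{\mathrm{MU}_*}\mathrm{MU}_*(N)$$
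is even and flat over $\mathrm{KU}_*$, hence torsion-free. Lemma 7.2 gives $G\otimes_{E_*}E_*(\mathrm{KO})=0$. By faithful flatness, $G=0$. □

*Proof of Theorem 1.4.* By Fact 2.1, there is a fiber sequence of $\mathrm{MSU}[\Delta^{-1}]$-modules
$$F\to\mathrm{MSU}[\Delta^{-1}]\xrightarrow{\mathrm{Jac}}\mathrm{TJF}.$$
We apply Proposition 7.4 twice.

We first apply it to $\mathrm{Jac}$. The module $\mathrm{MU}_*(\mathrm{TMF})$ is even and flat over $\mathrm{MU}_*$, because the moduli stack of elliptic curves is flat and affine over that of formal groups [DFHH14]. The module $\mathrm{MU}_*(\mathrm{TJF})$ is a sum of even shifts of it, since $P_\infty$ has only even cells.

The map $\mathrm{Jac}$ is surjective on $\pi_*$. It is also surjective on the homology of $C\eta$. Indeed, consider the exact sequence
$$0\to\pi_*\mathrm{TJF}/\eta\to\mathrm{TJF}_*(C\eta)\to\{y\in\pi_{*-2}\mathrm{TJF}\mid\eta y=0\}\to0.$$
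The left term is hit by $\mathrm{MSU}_*[\Delta^{-1}]$. An element of the right term lifts to an element of $A[\Delta^{-1}]$ that is killed by $\eta$, and this lies in the image of $\delta$. So $\mathrm{Jac}$ is universally surjective. Thus for every $X$ we have an exact sequence

$$0\to F_*(X)\to\mathrm{MSU}_*(X)[\Delta^{-1}]\to\mathrm{TJF}_*(X)\to0.$$

We evaluate this sequence on three spectra.

- For $X=\mathrm{MU}$, it exhibits $\mathrm{MU}_*(F)$ as the kernel of a surjection of even flat $\mathrm{MU}_*$-modules. So $\mathrm{MU}_*(F)$ is even and flat.
- For $X=S^0$, it gives $\pi_*F=L[\Delta^{-1}]$.
- For $X=C\eta$, it gives $F_*(C\eta)=K[\Delta^{-1}]$. Indeed, $K$ maps to zero by Fact 2.4. The complement $R[\Delta^{-1}]$ is torsion-free, and it maps isomorphically after rationalization: both sides are then free on $1,\rho_1$ over $A[\Delta^{-1}]\otimes\mathbb Q$.

Now let $Y'=Y\vee\bigvee_{k\geq3}S^{8k}$, mapped to MSU by $f$ and the classes $C_{4k}$. The composite to TJF is null, so we obtain a module map
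$$g\colon\mathrm{MSU}[\Delta^{-1}]\wedge Y'\to F.$$
It is surjective on $\pi_*$ by Lemma 5.1, and on the homology of $C\eta$ by the definition of $K$. By Proposition 7.4, it is universally surjective. Therefore

$$\mathrm{TJF}_*(X)\cong\Big(\mathrm{MSU}_*(X)\big/\big(I(X)+(C_{12},C_{16},\dots)\,\mathrm{MSU}_*(X)\big)\Big)[\Delta^{-1}].$$

We have $I\cdot\mathrm{MSU}_*(X)\subset I(X)$ and $\pi_*\mathrm{TJF}=(\mathrm{MSU}_*/L)[\Delta^{-1}]$. So the right side is the tensor product in the theorem. □

*Remark* 7.5. Theorem 1.4 is sharp in two respects.

(1) The discriminant has to be inverted. The mod 2 homology of tmf, and hence that of tjF, has nonzero classes of odd degree, while that of MSU has none. So $\mathrm{MSU}_*(X)\to\mathrm{tjF}_*(X)$ is not surjective for $X=H\mathbb F_2$. In particular, the section in Theorem 1.2 is not induced by a map of spectra.

(2) The quotient by $I(X)$ is necessary. Take $X=C\eta$, and consider the homomorphism
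$$\mathrm{MW}_*\to\mathbb F_2[\rho_1,\rho_4,\rho_6]/(\rho_6^2)$$
that kills the other generators. It kills all boundaries and all $\nu_k$ with $k\geq3$, so it kills $\iota(L)$. It embeds $H(R)$ in $\mathbb F_2[\rho_1,\rho_4]$. Since $\eta\Delta\neq0$, it sends $\Delta$ to a nonzero element of this subring, which is not a zero divisor. Hence $\rho_6\otimes1$ is nonzero in $\mathrm{MW}_*\otimes_{\mathrm{MSU}_*}\pi_*\mathrm{TJF}$. But $\rho_6\in K$, so it maps to zero in $\mathrm{TJF}_*(C\eta)$. ⌟
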